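\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,esint,a4wide,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathcal A}
\newcommand{\J}{\mathcal J}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Sharp trapping thresholds]{Sharp trapping thresholds for semiclassical nonlinear Schr\"odinger equations with compactly supported potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when a well of a compactly supported potential $V\ge0$ can hold a positive solution of
\[-\eps^2\Delta u+(V+\omega)u=u^p\quad\text{in $\R^N$}\]
as $\eps\to0$. For $\frac N{N-2}<p<\frac{N+2}{N-2}$, Moroz and Van Schaftingen showed that the frequency $\omega$ may be zero. We treat the smaller exponents, which include the cubic equation in dimensions two and three. The threshold frequency is exponentially small in $1/\eps$, and doubly exponentially small when $p=\frac N{N-2}$. We find the exact exponent in terms of the Agmon distance from the well to infinity. The result follows from a criterion, necessary and sufficient on the exponential scale, in which the coefficients outside the well are arbitrary nonnegative continuous functions that may depend on $\eps$.
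\end{abstract}

\maketitle

\section{Introduction}

We are concerned with positive solutions of the stationary nonlinear Schr\"odinger equation
\begin{equation}\label{NLS}
-\eps^2\Delta u+(V+\omega)u=u^p\quad\text{in $\R^N$},
\end{equation}
where $N\ge2$, $p>1$ is subcritical, $\omega\ge0$ and $V$ is continuous and nonnegative. Every solution gives a standing wave $e^{i\omega t/\eps}u$, and $\eps>0$ stands for Planck's constant. A classical particle can rest at the bottom of a well of $V$, so for small $\eps$ one expects a solution that concentrates there. The problem is to understand when the equation far from the well can prevent this.

It cannot when $\inf(V+\omega)>0$. After the work of Floer and Weinstein \cite{FW}, Oh \cite{Oh} and Rabinowitz \cite{R}, this was shown for every well by del Pino and Felmer \cite{dPF}. Potentials that tend to zero at a controlled rate, with $\omega=0$, were treated in \cite{AFM,AMR,BVS}, and Ambrosetti and Malchiodi \cite{AM} asked what happens when $V$ has compact support. Moroz and Van Schaftingen \cite{MVS} proved that every well still carries a solution, provided that $N\ge3$ and $p>\frac N{N-2}$; see also \cite{YZ}. Their theorem was extended to local maxima in \cite{DVS}. Bae and Byeon \cite{BB} allowed general nonlinearities and located a threshold for the decay of $V$.

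If $V$ has compact support, $\omega=0$ and $(N-2)p\le N$, there is no positive solution even near infinity. This excludes all exponents in the plane and the cubic equation in $\R^3$. Since every fixed $\omega>0$ is covered by \cite{dPF}, the trapped state has to disappear as $\omega$ decreases to zero. We find where this happens.

Let $V$ have compact support and let $x_0$ be a strict local minimum point with $V(x_0)>0$. The Agmon distance from $x_0$ is
\[d(x):=\inf\Big\{\int_\gamma\sqrt V\,:\,\gamma\text{ is a piecewise $C^1$ curve from $x_0$ to $x$}\Big\}.\]
Near infinity it takes a constant value $S>0$. For $s>0$ put
\[
\omega^*_\eps(s):=
\begin{cases}
\exp\Big(-\dfrac{2(p-1)}{N-(N-2)p}\,\dfrac s\eps\Big)&\text{if $(N-2)p<N$},\\[3mm]
\exp\Big(-\exp\dfrac{(p-1)s}\eps\Big)&\text{if $(N-2)p=N$}.
\end{cases}
\]

\begin{theorem}\label{T1}
Let $N\ge2$, $p>1$ and $(N-2)p\le N$. Let $V\in C_c(\R^N)$ be nonnegative, let $x_0$ be as above, and let $\omega=\omega_\eps\to0$ as $\eps\to0$.
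\begin{enumerate}[(i)]
\item If $\omega_\eps\ge\omega_\eps^*(s)$ for some $s<S$, then for small $\eps$ equation \eqref{NLS} has a positive solution $u_\eps\in H^1(\R^N)$ with a maximum point $x_\eps\to x_0$, such that
\[\liminf_{\eps\to0}\eps^{-N}\int_{B(x_\eps,\eps)}u_\eps>0,\qquad u_\eps(x)\le\exp\Big(-\frac{d(x)-o(1)}\eps\Big)\quad\text{uniformly in $\R^N$}.\]
\item If $0\le\omega_\eps\le\omega^*_\eps(s)$ for some $s>S$, then there are $r,c>0$ such that, for small $\eps$, every positive solution of \eqref{NLS} satisfies
\[\int_{B(x_0,r)}u\le e^{-c/\eps}.\]
\end{enumerate}
\end{theorem}

For the cubic equation the threshold is thus $\exp(-2S/\eps)$ in $\R^2$ and $\exp(-\exp(2S/\eps))$ in $\R^3$, up to $o(1)$ in $S$. Positive solutions exist for all $\eps,\omega>0$ by the theorem of Bahri and Lions \cite{BL}. Part (ii) says that below the threshold all of them have left the well.

The same distance measures how the theorem of \cite{MVS} degenerates at its endpoint.

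\begin{theorem}\label{T2}
Let $N\ge3$, let $V$ and $x_0$ be as in Theorem~\ref{T1}, and let $\omega=0$. Let $p=p_\eps>\frac N{N-2}$ satisfy $p_\eps\to\frac N{N-2}$ and
\[\eps\,\big|\log\big(p_\eps-\tfrac N{N-2}\big)\big|\to\frac{2s}{N-2},\qquad s\in[0,\infty].\]
If $s<S$, the conclusion of Theorem~\ref{T1}\,(i) holds with $\nabla u_\eps\in L^2(\R^N)$ in place of $u_\eps\in H^1(\R^N)$. If $s>S$, the conclusion of Theorem~\ref{T1}\,(ii) holds.
\end{theorem}

Both results come from one principle, Theorem~\ref{T3} below. A spike in the well leaks a tail $h$ that solves the linear equation. The spike survives if the first nonlinear correction to $h$ is exponentially smaller than $h$, and it cannot exist if that correction is somewhere exponentially larger. Conditions of this form were introduced for equations with a given source term by Brezis and Cabr\'e \cite{BC} and by Kalton and Verbitsky \cite{KV}, and our nonexistence proof adapts the argument of \cite{BC}. For existence we use the penalization of \cite{dPF,BVS,MVS}, with the Hardy potential of \cite{MVS} replaced by a power of the tail. A penalization built from the barrier was used for the Choquard equation in \cite{MVS2}. The new points are that the estimates are uniform over all coefficients outside the well, and that the barrier loses only a factor $e^{o(1/\eps)}$ against the exact linear tail.

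The case $s=S$ is not decided here. The results are also confined to small $\eps$. They do not settle the harder question of whether a positive solution exists for fixed $\eps$ whenever the potential converges to a positive constant. That is known only under further conditions on the potential at infinity; see \cite{BL,Z}.

Section~\ref{s2} states the general criterion, which is proved in Sections~\ref{s3}--\ref{s5}. In Section~\ref{s6} we evaluate it for compactly supported potentials and deduce Theorems~\ref{T1} and~\ref{T2}. Section~\ref{s7} treats potentials without compact support and large $\eps$.

\section{Assumptions and the main result}\label{s2}

\subsection{Assumptions}
Let $N\ge2$ and consider
\begin{equation}\label{P}\tag{$\mathcal P_\eps$}
L_\eps u:=-\eps^2\Delta u+V_\eps u=K_\eps u^p\quad\text{in $\R^N$},
\end{equation}
where $V_\eps,K_\eps\in C(\R^N)$ are nonnegative. The exponent $p$ may depend on $\eps$, and converges as $\eps\to0$ to some $p_0>1$ with $(N-2)p_0<N+2$. Solutions belong to $W^{2,m}_{\rm loc}$ for all $m<\infty$.

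We fix a bounded connected open set $\Lambda$ and a bounded open set $U\supset\overline\Lambda$, and assume that
\begin{equation}\label{U}\tag{$U$}
V_\eps\to V_0\ \text{ and }\ K_\eps\to K_0\ \text{ uniformly on $U$},\qquad C^{-1}\le V_0,K_0\le C.
\end{equation}
Nothing more is required outside $U$. For existence we use the concentration function
\[\A:=V_0^{\frac{p_0+1}{p_0-1}-\frac N2}K_0^{-\frac2{p_0-1}}\]
and the condition
\begin{equation}\label{A}\tag{$\A$}
\inf_\Lambda\A<\min_{\partial\Lambda}\A.
\end{equation}
The set $M$ of minimum points of $\A$ in $\Lambda$ is then nonempty and compact. We write $B_R=B(0,R)$ and
\[\|u\|_\eps^2:=\int_{\R^N}\big(\eps^2|\nabla u|^2+V_\eps u^2\big).\]

For a locally bounded $f\ge0$, let $G_{\eps,R}f$ solve $L_\eps w=f$ in $B_R$ with $w=0$ on $\partial B_R$. It increases with $R$ to a limit $G_\eps f\in[0,\infty]$, which solves $L_\eps w=f$ if it is locally bounded. By the maximum principle,
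\begin{equation}\label{min}
w\in H^1_{\rm loc}\cap C,\quad w\ge0,\quad L_\eps w\ge f\qquad\Longrightarrow\qquad G_\eps f\le w.
\end{equation}

For a nonempty compact set $F\subset\Lambda$, let $F_\eps$ be its open $\eps$-neighbourhood. The \emph{tail} of $F$ and its \emph{relative nonlinear correction} are
\[
h_\eps:=G_\eps(\chi_{F_\eps}V_\eps),\qquad
\rho_\eps(F):=\sup_{\R^N}\frac{G_\eps\big(\chi_{\Lambda^c}K_\eps h_\eps^p\big)}{h_\eps}\in[0,\infty].
\]
Since $L_\eps1=V_\eps$, we have $0<h_\eps\le1$.

\subsection{Main result}

\begin{theorem}\label{T3}
Assume \eqref{U}.
\begin{enumerate}[(a)]
\item Suppose that \eqref{A} holds and that
\[\limsup_{\eps\to0}\eps\log\rho_\eps(M)<0.\]
Then for small $\eps$ equation \eqref{P} has a positive solution $u_\eps$ with $\|u_\eps\|_\eps=O(\eps^{N/2})$. It has a maximum point $x_\eps\in\Lambda$, and
\[\dist(x_\eps,M)\to0,\qquad\liminf_{\eps\to0}\eps^{-N}\int_{B(x_\eps,\eps)}u_\eps>0,\qquad u_\eps\le e^{o(1/\eps)}h_\eps\ \text{ in $\R^N$},\]
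where $h_\eps$ is the tail of $M$.
\item Suppose that $x_0\in\Lambda$ and that
\[\liminf_{\eps\to0}\eps\log\rho_\eps(\{x_0\})>0.\]
Then there are $r,c>0$ such that, for small $\eps$, every positive solution of \eqref{P} satisfies $\int_{B(x_0,r)}u\le e^{-c/\eps}$.
\end{enumerate}
\end{theorem}

When $M=\{x_0\}$, the two parts determine whether the well traps a solution whenever $\eps\log\rho_\eps(M)$ has a nonzero limit.

\subsection{Organization of the proof}
In Section~\ref{s3} we use the tail to define a penalized problem and solve it in large balls. In Section~\ref{s4} we show that its solutions have a single spike, close to $M$. In Section~\ref{s5} we compare them with the tail, which removes the penalization and proves (a). The identity behind that comparison also proves (b). Throughout, $\eps$ is small, and $c,C$ denote positive constants independent of $\eps$.

\section{Penalization scheme}\label{s3}

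\subsection{The linear tail}
Let $I(t):=\fint_{\mathbb S^{N-1}}e^{t\theta_1}\,d\theta$, so that $ce^{t/2}\le I(t)\le e^t$ for $t\ge0$. The function $I(a|x|/\eps)$ solves $-\eps^2\Delta w+a^2w=0$. Hence the mean of a supersolution $w$ of this equation over $\partial B(x,\ell)$ is at most $I(a\ell/\eps)w(x)$, and the reverse inequality holds for subsolutions.

\begin{lemma}\label{Lmean}
Let $w\ge0$ be continuous, with $L_\eps w\ge0$.
\begin{enumerate}[(i)]
\item If $V_\eps\le a^2$ in $B(x,\ell)$, then $w(x)\ge e^{-a\ell/\eps}\fint_{B(x,\ell)}w$.
\item If $\ell=|x-y|+2\eps$ and $V_\eps\le a^2$ in $B(x,\ell+\eps)$, then
\[\inf_{B(x,\eps)}w\ge\Big(\frac\eps\ell\Big)^Ne^{-a\ell/\eps}\fint_{B(y,\eps)}w.\]
\end{enumerate}
\end{lemma}

\begin{proof}
Integrating the inequality for spherical means gives (i). For (ii), apply (i) at $x'\in B(x,\eps)$ and note that $B(x',\ell)\supset B(y,\eps)$.
\end{proof}

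\begin{lemma}\label{Ltail}
The tail of a compact set $F\subset\Lambda$ has the following properties.
\begin{enumerate}[(i)]
\item $\fint_{B(y,\eps)}h_\eps\ge c$ for $y\in F$, and $h_\eps\ge e^{-C/\eps}$ on $\overline\Lambda$.
\item If $r_\eps\to0$, then $h_\eps\ge e^{-o(1/\eps)}$ on $\{\dist(\cdot,F)\le r_\eps\}$.
\item $h_\eps\le e^{-c/\eps}$ on $\Lambda^c$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $y\in F$ and $c$ is small, the function $c(1-|x-y|^2/\eps^2)$ is a subsolution of $L_\eps w=V_\eps$ in $B(y,\eps)$. It is therefore below $h_\eps$, which gives the first claim. One application of Lemma~\ref{Lmean}\,(ii) now gives (ii). Since $\overline\Lambda$ is compact and connected, each of its points is reached from $F$ by a bounded number of short steps for which the balls of that lemma lie in $U$. This completes (i).

For (iii), let $h=G_{\eps,R}(\chi_{F_\eps}V_\eps)\le1$. There is a fixed $r>0$ such that $B(x,r)\subset U\setminus F_\eps$ for all $x\in\partial\Lambda$. In these balls $V_\eps\ge a^2$ for some fixed $a>0$, so $h(x)\le1/I(ar/\eps)$. The maximum principle extends this bound to $B_R\setminus\Lambda$. Let $R\to\infty$.
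\end{proof}

\subsection{Penalization potential}
Until the end of the proof of Theorem~\ref{T3}\,(a), we assume its hypotheses and take $F=M$. Fix $\delta>0$ such that $\rho_\eps(M)\le e^{-2\delta/\eps}$, and set
\[\eta:=e^{-\delta/\eps},\qquad T:=e^{\frac{\delta}{(p-1)\eps}},\qquad H_\eps:=\chi_{\Lambda^c}K_\eps(Th_\eps)^{p-1}.\]
By the definition of $\rho_\eps$,
\begin{equation}\label{GH}
G_\eps(H_\eps h_\eps)\le\eta h_\eps.
\end{equation}

\begin{lemma}\label{Lform}
For every compactly supported $\varphi\in H^1(\R^N)$, one has $\int H_\eps\varphi^2\le\eta\|\varphi\|_\eps^2$.
\end{lemma}

\begin{proof}
We may assume that $H_\eps$ is nonzero on a set of positive measure and that $\varphi$ is smooth. Then $w=G_\eps(H_\eps h_\eps)$ is positive, and \eqref{GH} gives $L_\eps w=H_\eps h_\eps\ge\eta^{-1}H_\eps w$. Test this with $\varphi^2/w$ and use $\nabla w\cdot\nabla(\varphi^2/w)\le|\nabla\varphi|^2$.
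\end{proof}

\subsection{Penalized nonlinearity}
Define
\[
g_\eps(x,t):=\begin{cases}K_\eps(x)\,t_+^p&\text{if $x\in\Lambda$},\\ K_\eps(x)\min\big(t_+,Th_\eps(x)\big)^{p-1}t_+&\text{if $x\notin\Lambda$},\end{cases}
\]
and $P_\eps(x,t):=\int_0^tg_\eps(x,\tau)\,d\tau$. Everywhere $g_\eps(x,t)\le K_\eps t_+^p$. For $x\notin\Lambda$ the ratio $g_\eps(x,t)/t$ is nondecreasing, so
\begin{equation}\label{g}
0\le2P_\eps(x,t)\le t\,g_\eps(x,t)\le H_\eps(x)t^2\qquad(x\notin\Lambda).
\end{equation}

\begin{proposition}\label{Pmp}
If $B_R\supset U$, there is a nonzero nonnegative $u=u_{\eps,R}\in H^1_0(B_R)$ with $L_\eps u=g_\eps(x,u)$ in $B_R$. For every nonzero nonnegative $\varphi\in C_c^\infty(\Lambda)$ it satisfies
\begin{equation}\label{level}
(1-\eta)\|u\|_\eps^2\le\frac{\big(\|\varphi\|_\eps^2\big)^{\frac{p+1}{p-1}}}{\big(\int K_\eps\varphi^{p+1}\big)^{\frac2{p-1}}}.
\end{equation}
\end{proposition}

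\begin{proof}
On $H^1_0(B_R)$ consider $\J(u)=\frac12\|u\|_\eps^2-\int P_\eps(x,u)$. By \eqref{g} and Lemma~\ref{Lform}, the origin is a strict local minimum and
\begin{equation}\label{AR}
\J(u)-\tfrac1{p+1}\J'(u)u\ge\big(\tfrac12-\tfrac1{p+1}\big)(1-\eta)\|u\|_\eps^2.
\end{equation}
Thus Palais--Smale sequences are bounded, and Rellich's theorem gives convergent subsequences. Moreover $\J(t\varphi)\to-\infty$ as $t\to\infty$. The mountain pass theorem yields a critical point $u\ne0$ with $\J(u)\le\max_{t>0}\J(t\varphi)$ for all such $\varphi$. Testing the equation with $u_-$ shows that $u\ge0$. Computing the maximum and using \eqref{AR} gives \eqref{level}.
\end{proof}

We extend $u_{\eps,R}$ by zero. By elliptic regularity it is continuous.

\section{Asymptotics of solutions}\label{s4}

All constants and all terms $o(1)$ in this section and the next are uniform in $R$.

\subsection{Upper estimate on the energy}
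For $y\in U$ let $\|v\|_y^2:=\int(|\nabla v|^2+V_0(y)v^2)$. By scaling and the Sobolev inequality, there is $e_*=e_*(N,p_0)>0$ such that
\begin{equation}\label{sob}
\inf_{v\in H^1(\R^N)\setminus\{0\}}\frac{\big(\|v\|_y^2\big)^{\frac{p_0+1}{p_0-1}}}{\big(K_0(y)\int|v|^{p_0+1}\big)^{\frac2{p_0-1}}}=e_*\A(y).
\end{equation}
Take $y\in M$ and a nonnegative $\psi\in C_c^\infty(\R^N)$ that nearly attains this infimum. Inserting $\varphi(x)=\psi((x-y)/\eps)$ in \eqref{level} and using \eqref{U}, we obtain
\begin{equation}\label{upper}
\eps^{-N}\|u_{\eps,R}\|_\eps^2\le e_*\inf_\Lambda\A+o(1).
\end{equation}

\subsection{Local bounds}
Let $x_{\eps,R}$ be a maximum point of $u_{\eps,R}$ on $\overline\Lambda$.

\begin{lemma}\label{Lloc}
We have $u_{\eps,R}(x_{\eps,R})\ge c$. For all $y$ in a fixed compact neighbourhood of $\overline\Lambda$ in $U$,
\[u_{\eps,R}(y)\le C\fint_{B(y,\eps)}u_{\eps,R}\le C'.\]
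\end{lemma}

\begin{proof}
Write $u=u_{\eps,R}$. Testing the equation with $u$ and using Lemma~\ref{Lform}, we get
\[(1-\eta)\|u\|_\eps^2\le\int_\Lambda K_\eps u^{p+1}\le C\,u(x_{\eps,R})^{p-1}\|u\|_\eps^2,\]
which is the first claim. By \eqref{upper}, the function $v(\xi)=u(y+\eps\xi)$ is bounded in $H^1(B_1)$. It satisfies $-\Delta v\le Cv^{p-1}v$. Since $p_0$ is subcritical, $v^{p-1}$ is bounded in $L^m(B_1)$ for some $m>N/2$. The local boundedness theorem for subsolutions \cite[Theorem~4.1]{HL} then gives $v(0)\le C\int_{B_1}v$.
\end{proof}

\subsection{Concentration}

\begin{lemma}\label{Lconc}
As $\eps\to0$, $\dist(x_{\eps,R},M)\to0$. For every $\tau>0$ there is $t>0$ such that, for small $\eps$,
\[u_{\eps,R}\le\tau\quad\text{in $\Lambda\setminus B(x_{\eps,R},t\eps)$}.\]
\end{lemma}

\begin{proof}
Let $\eps_n\to0$ and $u_n=u_{\eps_n,R_n}$. Suppose that $y_n\in\overline\Lambda$, $y_n\to y$ and $u_n(y_n)\ge\tau$. Along a subsequence, $u_n(y_n+\eps_n\cdot)$ converges weakly in $H^1_{\rm loc}$ and almost everywhere to some $v\ge0$. By Lemma~\ref{Lloc} the sequence is locally bounded and $v\ne0$. By \eqref{upper}, $v\in H^1(\R^N)$. Since $g_\eps(x,u)\le K_\eps u^p$,
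\[-\Delta v+V_0(y)v\le K_0(y)v^{p_0}.\]
Hence $\|v\|_y^2\le K_0(y)\int v^{p_0+1}$, and \eqref{sob} gives $\|v\|_y^2\ge e_*\A(y)$. By lower semicontinuity,
\begin{equation}\label{lower}
\lim_{t\to\infty}\liminf_{n\to\infty}\eps_n^{-N}\int_{B(y_n,t\eps_n)}\big(\eps_n^2|\nabla u_n|^2+V_{\eps_n}u_n^2\big)\ge e_*\A(y).
\end{equation}
Together with \eqref{upper} and \eqref{A}, this forces $y\in M$. Taking $y_n=x_{\eps_n,R_n}$ proves the first claim.

If the second claim failed, there would be two such sequences of points whose distance divided by $\eps_n$ tends to infinity. Adding \eqref{lower} for the two would give $2e_*\inf_\Lambda\A\le e_*\inf_\Lambda\A$, which is false.
\end{proof}

\section{Barrier functions and solutions of the original problem}\label{s5}

\subsection{Barrier functions}
If $a,b$ are positive functions in $W^{2,m}_{\rm loc}$ for all $m<\infty$, and $t\in\R$, a direct computation shows that $y=a^{1-t}b^t$ satisfies
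\begin{equation}\label{geo}
\frac{L_\eps y}y=(1-t)\frac{L_\eps a}a+t\,\frac{L_\eps b}b+\eps^2t(1-t)\Big|\nabla\log\frac ab\Big|^2.
\end{equation}
We use this to make the tail a strict supersolution on a bounded set, at an arbitrarily small exponential cost.

\begin{lemma}\label{Lbar}
Let $h_\eps$ be a tail, let $D$ be a bounded open set, and let $k\in C^{1,1}_{\rm loc}(\R^N)$ satisfy $k\ge1$ and $L_\eps k\ge0$. For $\nu\in(0,1)$ put $\theta:=\sup_D(k/h_\eps)^\nu$. Then there is a continuous function $z$ such that
\[h_\eps\le z\le\theta h_\eps,\qquad G_\eps\Big(\nu\chi_D\frac{L_\eps k}k\,z\Big)\le z.\]
\end{lemma}

\begin{proof}
Let $y=h_\eps^{1-\nu}k^\nu$ and $z=\min(y,\theta h_\eps)$. The bounds on $z$ hold because $h_\eps\le1\le k$. By \eqref{geo}, $L_\eps y\ge\nu(L_\eps k/k)y\ge0$. As a minimum of two supersolutions, $z$ is a supersolution, so $L_\eps z$ is a nonnegative measure. Since $z=y$ in $D$, we get $L_\eps z\ge\nu\chi_D(L_\eps k/k)z$. Apply \eqref{min}.
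\end{proof}

\begin{proposition}\label{Pcomp}
The solutions of the penalized problem satisfy $u_{\eps,R}\le e^{o(1/\eps)}h_\eps$ in $\R^N$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{Lbar} with $D=\Lambda$ and $k=1$. By Lemma~\ref{Ltail}\,(i), $\theta\le e^{C_1\nu/\eps}$ for a constant $C_1$. Fix $\nu$ with $C_1\nu<\delta$. By Lemma~\ref{Lbar} and \eqref{GH},
\begin{equation}\label{two}
G_\eps(\nu\chi_\Lambda V_\eps z)\le z,\qquad G_\eps(H_\eps z)\le\theta\eta h_\eps\le\tfrac14z.
\end{equation}

Choose $\tau>0$ such that $K_\eps\tau^{p-1}\le\frac\nu2V_\eps$ in $\Lambda$. Let $t$ be given by Lemma~\ref{Lconc}, and put $E=\Lambda\cap B(x_{\eps,R},t\eps)$. By Lemma~\ref{Ltail}\,(ii), $z\ge h_\eps\ge e^{-o(1/\eps)}$ on $E$. Since $u=u_{\eps,R}$ is bounded on $E$ by Lemma~\ref{Lloc},
\[g_\eps(x,u)\le\tfrac\nu2\chi_\Lambda V_\eps u+H_\eps u+e^{o(1/\eps)}\nu\chi_\Lambda V_\eps z.\]

The number $m=\max(u/z)$ is finite because $u$ has compact support. We have $u\le G_\eps\big(g_\eps(\cdot,u)\big)$, so \eqref{two} gives
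\[m\le\tfrac12m+\tfrac14m+e^{o(1/\eps)}.\]
Therefore $u\le e^{(C_1\nu+o(1))/\eps}h_\eps$. This proves the claim, since $\nu$ is arbitrarily small.
\end{proof}

\subsection{Proof of Theorem~\ref{T3}\,(a)}
By Proposition~\ref{Pcomp}, for small $\eps$ and all $R$ we have $u_{\eps,R}\le Th_\eps$. Hence $u_{\eps,R}$ solves $L_\eps u=K_\eps u^p$ in $B_R$.

Fix such an $\eps$. By elliptic estimates, along a sequence $R\to\infty$ the functions $u_{\eps,R}$ converge in $C^1_{\rm loc}$ to a solution $u_\eps$ of \eqref{P}, and $x_{\eps,R}\to x_\eps$. The bounds in \eqref{upper}, Lemmas~\ref{Lloc} and~\ref{Lconc} and Proposition~\ref{Pcomp} pass to the limit. In particular $u_\eps(x_\eps)\ge c$, so $u_\eps>0$ by the strong maximum principle. By Lemma~\ref{Ltail}\,(iii), $u_\eps\to0$ uniformly on $\Lambda^c$. Thus $x_\eps$ is a maximum point in $\R^N$. \qed

\subsection{Proof of Theorem~\ref{T3}\,(b)}
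Now let $h_\eps$ be the tail of $\{x_0\}$. Let $u$ be a positive solution and put $t=\inf_{B(x_0,\eps)}u$. Since $h_\eps\le1$, the maximum principle applied to its Dirichlet approximations in $B_R\setminus B(x_0,\eps)$ gives $u\ge th_\eps$ in $\R^N$. Put
\[v:=p^{-\frac1{p-1}}\,t\,h_\eps,\qquad y:=u^{1-p}v^p.\]
Then $p(v/u)^{p-1}\le1$, so $0<y\le v$. Since $L_\eps v\ge0$, identity \eqref{geo} with exponent $p>1$ yields
\[L_\eps y\le-(p-1)K_\eps v^p+p\Big(\frac vu\Big)^{p-1}L_\eps v\le-(p-1)K_\eps v^p+L_\eps v.\]
Applying \eqref{min} to $v-y$, we get $(p-1)G_\eps(K_\eps v^p)\le v$. Hence
\[t^{p-1}\rho_\eps(\{x_0\})\le\frac p{p-1}.\]

Let $V_\eps\le a^2$ in $U$, and let $B(x_0,3r)\subset U$. Lemma~\ref{Lmean}\,(i) with $\ell=2r$, applied at the points of $B(x_0,\eps)$, gives
\[\int_{B(x_0,r)}u\le|B_{2r}|\,e^{2ar/\eps}\,t\le Ce^{2ar/\eps}\rho_\eps(\{x_0\})^{-\frac1{p-1}}.\]
By hypothesis, the right-hand side is exponentially small if $r$ is small enough. \qed

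\section{Compactly supported potentials}\label{s6}

In this section $K_\eps=1$ and $V_\eps=V+\omega_\eps$, where $V\in C_c(\R^N)$ is nonnegative and positive on $\overline\Lambda$, and $0\le\omega_\eps\to0$. Let $F\subset\Lambda$ be nonempty and compact, with tail $h_\eps$, and let $d$ be the Agmon distance from $F$. Fix $R_0\ge2$ with $\operatorname{supp}V\subset B_{R_0-1}$. Outside that ball $d$ equals a constant $S$. Put
\begin{equation}\label{Q}
\mu:=\frac{\sqrt{\omega_\eps}}\eps,\qquad Q_\eps:=1+\int_{1<r<1/\mu}r^{N-1-(N-2)p}\,dr\in[1,\infty].
\end{equation}

\begin{proposition}\label{Prho}
If $\limsup_{\eps\to0}\eps\log Q_\eps<(p_0-1)S$, then $\limsup_{\eps\to0}\eps\log\rho_\eps(F)<0$.

If $\liminf_{\eps\to0}\eps\log Q_\eps>(p_0-1)S$, then $\liminf_{\eps\to0}\eps\log\rho_\eps(F)>0$.
\end{proposition}

\subsection{The tail in a bounded region}
Let $B=B_{R_0+1}$ and $D_0=B\setminus B_{R_0}$. Put $A_+=\max_{\partial B_{R_0}}h_\eps$ and $A_-=\inf_{D_0}h_\eps$. The next lemma is the usual two-sided tunnelling estimate \cite{Ag,CS,HS}. We prove it because $V$ is only continuous and has zeros.

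\begin{lemma}\label{LAg}
Uniformly in $\R^N$, $h_\eps\le e^{-(d-o(1))/\eps}$. Moreover $\eps\log A_\pm\to-S$.
\end{lemma}

\begin{proof}
The function $d$ is bounded and Lipschitz, with $|\nabla d|^2\le V$ almost everywhere. For $\nu\in(0,1)$ let $\phi=(1-\nu)d$, $h=G_{\eps,R}(\chi_{F_\eps}V_\eps)$ and $w=e^{\phi/\eps}h$. Testing the equation for $h$ with $e^{2\phi/\eps}h$ gives
\[\int\big(\eps^2|\nabla w|^2+\nu Vw^2\big)\le\int_{F_\eps}V_\eps e^{2\phi/\eps}h\le C.\]
Since $V\not\equiv0$, the Poincar\'e inequality gives $\|w\|_{L^2(B)}\le C_\nu/\eps$.

Outside $\overline{F_\eps}$ the function $h$ is subharmonic. The mean value inequality on balls of radius $\eps$ therefore yields
\[h\le C_\nu\,\eps^{-1-N/2}e^{-(1-\nu)d/\eps}\]
on $\overline{B_{R_0}}\setminus F_{2\eps}$. The same bound holds on $F_{2\eps}$, where $h\le1$ and $d\le C\eps$. It extends outside $B_{R_0}$ by the maximum principle. Letting $R\to\infty$, and noting that $\nu$ is arbitrary, we obtain the upper bounds.

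For the lower bound, let $\sigma>0$. Subdivide a nearly minimizing curve by points $y_0\in F$, $y_1,\dots,y_k\in\partial B_{R_0}$, so finely that
\[\sum_ja_j|y_j-y_{j-1}|\le S+\sigma\]
for some numbers $a_j>\sup\{\sqrt{V(x)}:x\in B(y_j,2|y_j-y_{j-1}|)\}$. Lemma~\ref{Ltail}\,(i) and $k$ applications of Lemma~\ref{Lmean}\,(ii) give
\[\inf_{B(y_k,\eps)}h_\eps\ge e^{-(S+\sigma+o(1))/\eps}.\]
Since $N\ge2$, every point of $D_0$ is reached from $y_k$ by a bounded number of further steps of length at most $\frac12$ in $D_0$. On the corresponding balls $V_\eps=\omega_\eps\to0$, so these steps cost a factor $e^{-o(1/\eps)}$. Finally, $A_-\le A_+$.
\end{proof}

\begin{lemma}\label{Lball}
We have $G_\eps(\chi_Bh_\eps)\le e^{o(1/\eps)}h_\eps$ in $\R^N$.
\end{lemma}

\begin{proof}
Choose $B(y,r_1)\subset\Lambda$ and $r_2$ with $B\subset B(y,r_2)$. Let $k\in C^{1,1}(\R^N)$ be a function of $r=|x-y|$ such that $k\ge1$ and $k'(r)=r^{1-N}(r_2-r)_+$ for $r\ge r_1$. Then $k$ is bounded, $-\Delta k=r^{1-N}$ for $r_1<r<r_2$, and $\Delta k=0$ for $r>r_2$. Since $V\ge c$ in $B(y,r_1)$, for small $\eps$ we have $L_\eps k\ge c\eps^2\chi_Bk$.

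As $V_\eps$ is uniformly bounded, Lemma~\ref{Lmean}\,(ii) gives $h_\eps\ge e^{-C/\eps}$ in $B$. Lemma~\ref{Lbar} with $D=B$ then shows that
\[G_\eps(\chi_Bh_\eps)\le(c\nu\eps^2)^{-1}e^{C\nu/\eps}h_\eps\]
for every $\nu\in(0,1)$.
\end{proof}

\subsection{The exterior problem}
Outside $B_{R_0}$ we have $L_\eps=\eps^2(-\Delta+\mu^2)$. Let $\Phi$ be the minimal positive solution of $-\Delta\Phi+\mu^2\Phi=0$ there with $\Phi=1$ on $\partial B_{R_0}$. It is radial, and the maximum principle gives
\begin{equation}\label{hPhi}
A_-\Phi\le h_\eps\le A_+\Phi\quad\text{for $|x|\ge R_0$}.
\end{equation}
Define a second radial solution $\Psi$ and a number $q_\eps\in(0,\infty]$ by
\[\Psi(r):=\Phi(r)\int_{R_0}^r\frac{dt}{t^{N-1}\Phi(t)^2},\qquad q_\eps:=\int_{R_0}^\infty\Phi^p\,\Psi\,r^{N-1}\,dr.\]

Let $f\ge0$ be bounded and radial, with $\int_{R_0}^\infty\Psi f\,t^{N-1}dt<\infty$. The minimal nonnegative solution of $-\Delta w+\mu^2w=f$ in $\{|x|>R_0\}$ that vanishes on $\partial B_{R_0}$ is
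\[w_f(r)=\Phi(r)\int_{R_0}^r\Psi f\,t^{N-1}dt+\Psi(r)\int_r^\infty\Phi f\,t^{N-1}dt.\]
Because $\Psi/\Phi$ is increasing,
\begin{equation}\label{wf}
\int_{R_0}^r\Psi f\,t^{N-1}dt\le\frac{w_f(r)}{\Phi(r)}\le\int_{R_0}^\infty\Psi f\,t^{N-1}dt.
\end{equation}

\begin{lemma}\label{Lq}
If $\eps\log Q_\eps\to\lambda\in[0,\infty]$ along a sequence $\eps\to0$, then $\eps\log(1+q_\eps)\to\lambda$ along that sequence.
\end{lemma}

\begin{proof}
The functions $r^{2-N}$ and $e^{-\mu r}$ are supersolutions. By minimality, $r^{N-2}\Phi$ is nonincreasing and $\Phi\le e^{-\mu(r-R_0)}$. It follows that
\[\Phi\Psi\le\frac{r^{2-N}}{N-2}\quad\text{if $N\ge3$},\qquad\Phi\Psi\le\log\frac r{R_0}\quad\text{if $N=2$}.\]
Also, $r^{N-1}\Psi'$ is nondecreasing and equals $1$ at $R_0$, so $\Psi\ge c$ for $r\ge2R_0$. If $\mu\ge1$, these bounds give $q_\eps\le C$, while $Q_\eps=1$.

Let $\mu<1$. For $\mu>0$, $\Phi$ is a multiple of $r^{1-N/2}\mathsf K_{N/2-1}(\mu r)$, where $\mathsf K$ is the modified Bessel function. If $N\ge3$, then $\Phi\le Cr^{2-N}e^{-\mu r/2}$, and $\Phi\ge cr^{2-N}$ for $r\le1/\mu$. Both bounds also hold for $\mu=0$. With $a=N-1-(N-2)p$ we obtain
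\[c\int_{2R_0<r<1/\mu}r^a\,dr\le q_\eps\le C\int_{R_0}^\infty r^ae^{-(p-1)\mu r/2}\,dr.\]
Thus $cQ_\eps\le1+q_\eps\le CQ_\eps$.

If $N=2$ and $0<\mu<1$, then $Q_\eps$ is comparable to $\mu^{-2}$, and $\Phi\ge c/\log(2/\mu)$ for $r\le1/\mu$. Hence
\[c\,\mu^{-2}\big(\log\tfrac2\mu\big)^{-p}\le1+q_\eps\le C\mu^{-2}\log\tfrac2\mu.\]
If $N=2$ and $\mu=0$, then $\Phi=1$ and $q_\eps=Q_\eps=\infty$. These estimates imply the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prho}]
For the lower bound take $f=\Phi^p\chi_{\{R_0<|x|<R\}}$. By \eqref{hPhi}, $\chi_{\Lambda^c}h_\eps^p\ge A_-^pf$. By minimality, $\eps^2G_\eps f\ge w_f$ outside $B_{R_0}$. Evaluating at $|x|=R$, using \eqref{hPhi} and \eqref{wf}, and letting $R\to\infty$, we find
\begin{equation}\label{rholow}
\rho_\eps(F)\ge\eps^{-2}q_\eps A_-^p/A_+.
\end{equation}

For the upper bound we may assume that $q_\eps<\infty$. By Lemma~\ref{Ltail}\,(iii) and Lemma~\ref{Lball},
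\[G_\eps(\chi_{B\setminus\Lambda}h_\eps^p)\le e^{-c/\eps}h_\eps.\]
Let $w=w_f$ with $f=\Phi^p$, so that $0\le w\le q_\eps\Phi$. Let $\zeta$ be a smooth cut-off function equal to $0$ for $|x|\le R_0+\frac13$ and to $1$ for $|x|\ge R_0+\frac23$. Interior estimates give $|\nabla w|\le C(1+\mu^2)(1+q_\eps)$ on the support of $\nabla\zeta$. Since $\eps^2\mu^2=\omega_\eps\le1$,
\[L_\eps(\zeta w)\ge\eps^2\chi_{B^c}\Phi^p-C(1+q_\eps)\chi_{D_0}.\]
We have $\chi_{D_0}\le\chi_Bh_\eps/A_-$ and $\zeta w\le q_\eps h_\eps/A_-$. So \eqref{min} and Lemma~\ref{Lball} give
\[\eps^2G_\eps(\chi_{B^c}\Phi^p)\le\zeta w+C(1+q_\eps)G_\eps\chi_{D_0}\le e^{o(1/\eps)}(1+q_\eps)h_\eps/A_-.\]
Using \eqref{hPhi} once more, we conclude that
\begin{equation}\label{rhoup}
\rho_\eps(F)\le e^{-c/\eps}+e^{o(1/\eps)}(1+q_\eps)A_+^p/A_-.
\end{equation}
The proposition follows from \eqref{rholow}, \eqref{rhoup} and Lemmas~\ref{LAg} and~\ref{Lq}.
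\end{proof}

\subsection{Proof of Theorems~\ref{T1} and~\ref{T2}}
Let $\Lambda$ be a small ball centred at $x_0$. Then \eqref{U} and \eqref{A} hold with $M=\{x_0\}$.

The quantity $Q_\eps$ is nonincreasing in $\omega_\eps$. For $\omega_\eps=\omega^*_\eps(s)$, formula \eqref{Q} gives $\eps\log Q_\eps\to(p-1)s$. In the setting of Theorem~\ref{T2},
\[Q_\eps=1+\frac1{(N-2)p_\eps-N},\]
so $\eps\log Q_\eps\to\frac{2s}{N-2}=(p_0-1)s$. Both theorems now follow from Proposition~\ref{Prho} and Theorem~\ref{T3}. The decay estimate comes from Lemma~\ref{LAg}, and the integrability from $\|u_\eps\|_\eps<\infty$. \qed

\section{Variants and extensions}\label{s7}

\subsection{Arbitrary nonnegative potentials}
The proof of Theorem~\ref{T3}\,(a) is unchanged if $G_\eps$, $h_\eps$ and $\rho_\eps$ are computed from a smaller continuous potential $V'_\eps\ge0$ that equals $V_\eps$ on $U$. Indeed, Lemma~\ref{Lform} for $V'_\eps$ implies the same inequality for $V_\eps$, and $u_{\eps,R}$ is a subsolution of the penalized equation for $V'_\eps$. Multiplying $V$ by a cut-off function that equals $1$ on a large ball, and applying Proposition~\ref{Prho}, we obtain the following.

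\begin{theorem}\label{T4}
Let $V\in C(\R^N)$ be nonnegative, and let $\Lambda$ be a bounded connected open set with $0<\inf_\Lambda V<\min_{\partial\Lambda}V$. Let $S\in(0,\infty]$ be the limit as $R\to\infty$ of the Agmon distance from $M$ to $\partial B_R$. Let $p\to p_0$ be as in Section~\ref{s2}, let $0\le\omega_\eps\to0$, and suppose that
\[\limsup_{\eps\to0}\eps\log Q_\eps<(p_0-1)S.\]
Then for small $\eps$ equation \eqref{NLS} has a positive solution that concentrates at $M$ in the sense of Theorem~\ref{T3}\,(a).
\end{theorem}

For $\omega_\eps=0$ and a fixed $p>\frac N{N-2}$, the quantity $Q_\eps$ is constant. This case is \cite[Theorem~1]{MVS}.

\subsection{Large values of $\eps$}
At zero frequency the restriction to small $\eps$ cannot be dropped.

\begin{proposition}
Let $N\ge3$, $1<p<\frac{N+2}{N-2}$, $\omega=0$ and $0\le V\le C(1+|x|)^{-2}$. For large $\eps$, equation \eqref{NLS} has no bounded positive solution.
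\end{proposition}

\begin{proof}
Suppose that $u_n$ is such a solution for $\eps_n\to\infty$. Let $m_n=\sup u_n$ and choose $y_n$ with $u_n(y_n)\ge m_n/2$. Put $r_n=\eps_nm_n^{-(p-1)/2}$ and $w_n(\xi)=u_n(y_n+r_n\xi)/m_n$. Then $0<w_n\le1$ and
\[-\Delta w_n+W_nw_n=w_n^p,\qquad0\le W_n(\xi)\le C\eps_n^{-2}|\xi+y_n/r_n|^{-2}.\]
Since $N\ge3$, $W_n\to0$ in $L^1_{\rm loc}$. A subsequence of $(w_n)$ therefore converges in $L^1_{\rm loc}$ to a bounded nonnegative solution $w$ of $-\Delta w=w^p$. From $-\Delta w_n\le1$ we get $\fint_{B_1}w_n\ge\frac12-\frac1{2N}$, so $w\ne0$. This contradicts the Liouville theorem of Gidas and Spruck \cite{GS}.
\end{proof}

\end{document}
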